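\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\reg}{\mathrm{reg}}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Spec}{Spec}

\title{Effective finite generation for adjoint rings on fourfolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cascini and Zhang bounded the degree of the generators of adjoint rings on a smooth threefold in terms of the Picard number. We extend their theorem to fourfolds and determine the optimal growth of the bound.
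\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper studies how the degrees of the generators of an adjoint ring depend on the underlying variety.

The log canonical ring of a Kawamata log terminal pair $(X,B)$ is finitely generated \cite{BCHM}. Suppose that $X$ is a smooth projective threefold, that $B$ is nef, that $B$ or $K_X+B$ is big, and that $aB$ is Cartier. Cascini and Zhang \cite[Theorem 1.1]{CZ} showed that $R(X,qa(K_X+B))$ is then generated in degree $5$, for some $q$ depending only on the Picard number $\rho(X)$. The main point is a bound on the Cartier index of a minimal model, which they deduce from \cite{CH} and the classification of terminal threefold singularities.

Later results in higher dimension involve further invariants. Han, Qi and Zhuang \cite{HQZ} bound the index in every dimension, using volumes and degrees with respect to a polarization. Han, Liu and Zhuang \cite{HLZ} give explicit index bounds for threefold pairs, and they bound the length of fourfold minimal model programs using, among other data, the rank of the group of algebraic classes in $H_4(X)$.

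We show that for fourfolds the Picard number is still enough. For a positive integer $I$ with prime factorization $I=\prod p_i^{e_i}$, set
$$w(I)=\sum_i\left\lfloor p_i^{e_i}/2\right\rfloor .$$

\begin{theorem}\label{t_main}
Let $X$ be a smooth projective variety of dimension at most $4$, and let $B$ be a nef $\Q$-divisor such that $(X,B)$ is Kawamata log terminal and one of $B$, $K_X+B$ is big. Let $a$ be a positive integer with $aB$ Cartier, and let $c=43200$.

Then there is a positive integer $I$ with
$$w(I)\le\rho(X)-1$$
such that $R(X,cIa(K_X+B))$ is generated in degree $1$. In particular, $R(X,qa(K_X+B))$ is generated in degree $1$ for
$$q=c\cdot\lcm(1,2,\dots,2\rho(X)-1).$$
\end{theorem}

\begin{corollary}\label{c_main}
If $X$ is a smooth projective fourfold of general type and $q$ is as above, then the base locus of $|qK_X|$ is the stable base locus of $K_X$.
\end{corollary}

The inequality in Theorem \ref{t_main} is sharp for every odd $I$:

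\begin{theorem}\label{t_sharp}
For every odd $I\ge3$ there is a smooth projective fourfold $X$ of general type with $w(I)=\rho(X)-1$ and with the following property: if $R(X,qK_X)$ is generated in degree $d$, then $I$ divides $q\cdot\lcm(1,\dots,d)$.

Consequently, fix $d\ge 1$ and let $q(\rho)$ be the least number such that, for every pair as in Theorem \ref{t_main} with $\rho(X)\le\rho$, the ring $R(X,qa(K_X+B))$ is generated in degree $d$ for some $q\le q(\rho)$. Then
$$\log q(\rho)\sim\sqrt{2\rho\log\rho}\qquad\text{as }\rho\to\infty .$$
\end{theorem}

We also show that neither the nefness nor the bigness assumption can be removed, even if $q$ is allowed to depend on $a$. In higher dimension our bound on the index holds outside a subset of codimension $5$ (Theorem \ref{t_index}). The method gives no such bound at the remaining points, and we do not settle whether finer topological invariants suffice in every dimension.

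Terminal fourfold singularities are not classified. We use instead an inequality between log discrepancies (Proposition \ref{p_ineq}) which, for a quotient singularity of dimension $n$, amounts to $\operatorname{age}(g)+\operatorname{age}(g^{-1})\le n$. For $n=4$ it shows that a large index forces many divisors of discrepancy at most $1$, and these must appear on $X$. For threefolds such divisors are provided by the classification (see \cite{Sho}).

The inequality is proved by counting parameters for annuli which degenerate to a node. The one deep input, apart from \cite{BCHM}, is the existence of free rational curves in the smooth locus of a Fano variety. This was established in the recent preprints of Xu \cite{Xu} and of Chen and Tseng \cite{CT}, following work of Jovinelly, Lehmann and Riedl \cite{JLR}. Related ideas occur elsewhere. Orbifold curves and twisted arcs are used to bound minimal log discrepancies by Li and Zhou \cite{LZ} and by Landi \cite{Landi}. Discrepancies modulo $\Z$ are used to bound the index along the minimal model program of a fixed pair in \cite{HW} and in the work on which it is based.

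Section \ref{s_pr} collects what we need on base point freeness, on rational curves and on deformations of holomorphic discs and annuli. The index is bounded in Section \ref{s_bound}. Section \ref{s_fg} contains the proofs of the results above and the examples.

\section{Preliminary results}\label{s_pr}

\subsection{Notation}
All varieties are complex, and our terminology is that of \cite{KM}. The discrepancy of a divisor $E$ over $Y$ is $a(E,Y)$, and $Y_\reg$ is the smooth locus of $Y$. For a Cartier divisor $D$ we put $R(X,D)=\bigoplus_{j\ge0}H^0(X,jD)$. This ring is \emph{generated in degree $d$} if it is generated by the summands with $j\le d$.

A birational contraction $f\colon X\dashrightarrow Y$ is \emph{$D$-negative} if, on a common resolution $g\colon W\to X$, $\mu\colon W\to Y$, we have $g^*D=\mu^*f_*D+F$, where $F\ge0$ is $\mu$-exceptional and contains the strict transform of every divisor contracted by $f$. A \emph{log terminal model} of $(X,B)$ is a $(K_X+B)$-negative contraction to a $\Q$-factorial projective variety $Y$ on which $K_Y+f_*B$ is nef.

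\begin{lemma}\label{l_cartier}
Let $Y$ be a quasi-projective $\Q$-factorial terminal variety, let $\mu\colon W\to Y$ be a projective resolution and let $D$ be a Weil divisor on $Y$. If $\mu^*D$ has integer coefficients, then $D$ is Cartier.
\end{lemma}

\begin{proof}
Run a terminating $K_W$-minimal model program over $Y$ \cite{BCHM}. By the negativity lemma it contracts every exceptional divisor, and so it ends with $Y$. The Cartier divisor $\mu^*D$ is trivial on each contracted ray, so it remains Cartier after each step \cite[Theorem 3.25]{KM}.
\end{proof}

\subsection{Effective base point freeness and adjoint rings}
The two statements below are variants of results in \cite[Section 2]{CZ}.

\begin{proposition}\label{p_gen}
Let $(Y,B)$ be a $\Q$-factorial projective Kawamata log terminal pair of dimension $n\le4$, with $K_Y+B$ nef and one of $B$, $K_Y+B$ big. Let $L$ be a positive integer multiple of $K_Y+B$ which is Cartier.

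Then $R(Y,43200L)$ is generated in degree $1$.
\end{proposition}

\begin{proof}
There is a Kawamata log terminal pair $(Y,B')$ such that $jL-(K_Y+B')$ is nef and big for all $j\ge2$. Indeed, if $K_Y+B$ is big we take $B'=B$, and otherwise we choose $B'$ with $B-B'$ ample. Under this condition, Koll\'ar's theorem \cite[Theorem 1.1]{Kol93} says that $|2(n+2)!(j+n)L|$ is base point free. Hence so is $|M|$, where $M=8640L$.

By Kawamata--Viehweg vanishing, $H^i(Y,jM)=0$ for $i,j\ge1$. The Koszul complex of $H^0(M)\otimes\OO_Y\to\OO_Y(M)$ then shows that $H^0(M)\otimes H^0(jM)\to H^0((j+1)M)$ is onto for $j\ge n+1$. Thus $R(Y,5M)$ is generated in degree $1$.
\end{proof}

\begin{lemma}\label{l_mult}
Let $D$ be a Cartier divisor with $\kappa(D)\ge0$ on a smooth projective variety $X$. Let $m_j\in\Z\cup\{\infty\}$ be the multiplicity of $|jD|$ along a fixed subvariety. If $R(X,D)$ is generated in degree $d$, then $\inf_j m_j/j$ is attained for some $j\le d$.
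\end{lemma}

\begin{proof}
Every section of $jD$ is a sum of products of generators, so it vanishes to order at least $j\cdot\min_{i\le d}m_i/i$.
\end{proof}

\subsection{Rational curves on Fano orbifolds}
A non-constant map from $\PP^1$ to a smooth variety, or to a smooth Deligne--Mumford stack, is \emph{free} if the pull-back of the tangent bundle is nef.

\begin{theorem}[{\cite[Theorem 1.1]{Xu}; see also \cite[Corollary 6.2]{CT}}]\label{t_xu}
Let $Q$ be a projective variety of positive dimension with Kawamata log terminal singularities and $-K_Q$ ample. Then there is a free morphism $\PP^1\to Q_\reg$.
\end{theorem}

We need a version for orbifolds. We obtain it by passing to an auxiliary Fano variety, a device also used in \cite{LT}.

\begin{lemma}\label{l_orb}
Let $(S,\Theta)$ be a projective Kawamata log terminal pair of positive dimension, with $\Theta=\sum(1-\frac1{m_j})\Theta_j$ for integers $m_j$, and with $-(K_S+\Theta)$ ample. Let $S^\circ\subset S$ be an open set, with complement of codimension at least $2$, on which $S$ and the support of $\Theta$ are smooth. Let $\mathcal S\to S^\circ$ be the root stack of order $m_j$ along $\Theta_j$.

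Then there is a free morphism $\PP^1\to\mathcal S$.
\end{lemma}

\begin{proof}
Let $\hat S=\Spec\bigoplus_{j\ge0}H^0(S,\lfloor -j(K_S+\Theta)\rfloor)$. The canonical bundle of $\mathcal S$ minus its zero section is a smooth open subset $\hat S^\circ\subset\hat S$, with complement of codimension at least $2$. It carries a nowhere vanishing top form of weight $1$ for the action of $\C^*$. For $j$ sufficiently divisible, the quotient of $\hat S$ by the $j$-th roots of unity is an ordinary cone over $S$, and the branch boundary is the cone over $\Theta$. Hence $\hat S$ is Kawamata log terminal, by \cite[Lemma 3.1]{Kol13} and \cite[Proposition 5.20]{KM}.

Let $Q=((\hat S\times\C^2)\setminus 0)/\C^*$, with weights $(1,1)$ on $\C^2$. The action is free in codimension $1$. Therefore $Q$ is Kawamata log terminal and $-K_Q=\OO_Q(3)$ is ample. The open set $Q^\circ=(\hat S^\circ\times(\C^2\setminus0))/\C^*$ has complement of codimension at least $2$. So it contains a general deformation of the curve given by Theorem \ref{t_xu} \cite[II.3.7]{Kol96}. The projection $Q^\circ\to\mathcal S$ is smooth and its fibres contain no complete curves. Hence the image of this curve in $\mathcal S$ is free.
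\end{proof}

\subsection{Discs and annuli}\label{ss_discs}
In this subsection $Y$ is a normal affine variety of dimension $n$, and $\OO_Y(mK_Y)$ is generated by a section $\omega$ for some $m>0$. All germs are holomorphic.

\begin{definition}
An \emph{arc} is a germ $\gamma\colon(\C,0)\to Y$ whose image is not contained in $\Sing Y$. It is \emph{smoothable} if there is a germ $\phi\colon(\C^2,0)\to Y$ with $\phi(t,0)=\gamma(t)$ and $\phi(t,u)\in Y_\reg$ for $u\neq0$.
\end{definition}

Let $\pi\colon Y\to\C^n$ be a finite morphism, and let $\Delta\neq0$ be a polynomial such that $\pi$ is \'etale over $\{\Delta\ne0\}$. For a given arc $\gamma$ we can arrange that $\Delta\pi\gamma\not\equiv0$: by Bertini's theorem, a general linear projection is \'etale along the whole fibre through a given smooth point. Define a regular function $J$ on $Y$ by
$$\pi^*(dz_1\wedge\dots\wedge dz_n)^{\otimes m}=J\omega .$$
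It does not vanish over $\{\Delta\neq0\}$.

\begin{lemma}\label{l_lift}
Let $\phi\colon(\C^2,0)\to Y$ be a germ such that $\delta=\Delta\pi\phi$ satisfies $\delta(t,0)\not\equiv0$. Let $\eta\colon(\C^2,0)\to\C^n$ be a germ with $\eta(t,0)=0$.

Then $\pi\phi+\delta^2\eta=\pi\phi'$ for a germ $\phi'$ such that $\phi'(t,0)=\phi(t,0)$ and $\phi'^{-1}(\Sing Y)=\phi^{-1}(\Sing Y)$.
\end{lemma}

\begin{proof}
Put $\xi_s=\pi\phi+s\delta^2\eta$ for $s\in[0,1]$. By Taylor's formula, $\Delta\xi_s$ is $\delta$ times a unit, on a neighbourhood of the origin which does not depend on $s$. On $\{\delta\ne0\}$ we may therefore lift the homotopy $\xi_s$ through $\pi$, starting from $\phi$. The resulting lift $\phi'$ of $\xi_1$ is holomorphic and agrees with $\phi$ for $u=0$. It is bounded because $\pi$ is finite, so it extends across $\{\delta=0\}$. As we approach a zero of $\delta$, the paths $s\mapsto\xi_s$ shrink to a point, and so do their lifts. Thus $\phi'=\phi$ on $\{\delta=0\}$. Elsewhere both maps take values in $Y_\reg$.
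\end{proof}

We now build a finite dimensional space of deformations, in the spirit of the theorem of Grinberg--Kazhdan and Drinfeld \cite{Dri}. Fix $\varepsilon>0$ and an integer $N\ge 1$. For small $u\in\C$, consider one of the two families
\begin{itemize}
\item[(a)] $C_u=\{|x|\le\varepsilon\}$;
\item[(b)] $C_u=\{xy=u^N,\ |x|\le\varepsilon,\ |y|\le\varepsilon\}$.
\end{itemize}
Let $\phi_u\colon C_u\to Y$ be a family of maps, holomorphic on a neighbourhood of $C_0$ in the total space, such that $\Delta\pi\phi_0$ has no zero on $\partial C_0$. Let $d$ and $m\nu$ be the numbers of zeros, with multiplicity, of $\Delta\pi\phi_0$ and of $J\phi_0$ on the normalization of $C_0$.

Fix $b\ge2d$. Let $V$ be the space of linear combinations, with coefficients in $\C^n$, of $1,x,\dots,x^b$ in case (a), and of $1,x,\dots,x^b,y,\dots,y^b$ in case (b). For $z=(u,\eta)$ in a small neighbourhood of $0\in\C\times V$, put
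$$\xi_z=\pi\phi_u+\eta\colon C_u\to\C^n .$$
Near $\partial C_u$, the map $\xi_z$ has a unique lift to $Y$ close to $\phi_0$. Let $Z$ be the set of those $z$ for which this lift extends to a holomorphic map $f_z\colon C_u\to Y$.

The set $Z$ is analytic. To see this, embed $Y$ in an affine space and expand the lift on the boundary circles in Laurent series $\sum\alpha_k(z)x^k$ and, in case (b), $\sum\beta_k(z)y^k$. In case (a) the lift extends if and only if $\alpha_{-k}=0$ for $k>0$. In case (b) it extends if and only if
$$\alpha_0=\beta_0,\qquad \alpha_{-k}=u^{Nk}\beta_k,\qquad\beta_{-k}=u^{Nk}\alpha_k\qquad(k>0).$$
The extension is $\sum_{k\ge0}\alpha_kx^k$, plus $\sum_{k>0}\beta_ky^k$ in case (b), so it is holomorphic in $z$. By the argument principle, $\Delta\xi_z$ and $Jf_z$ have $d$ and $m\nu$ zeros on the normalization of $C_u$, for every $z\in Z$.

Let $Z^\circ\subset Z$ be the set where $C_u$ is smooth and $f_z(C_u)\subset Y_\reg$. Its complement in $Z$ is analytic, since the preimage of $\Sing Y$ avoids the boundary circles and is thus proper over $Z$. So the closure $Z'$ of $Z^\circ$ is a union of irreducible components of $Z$.

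\begin{proposition}\label{p_model}
In the situation above:
\begin{enumerate}
\item Every component of $Z'$ has codimension at most $\nu$ in $\C\times V$.
\item If $z=(u,\eta)\in Z$, the curve $C_u$ is smooth and all the germs of $f_z$ are smoothable, then $z\in Z'$.
\end{enumerate}
\end{proposition}

\begin{proof}
Whenever $C_u$ is smooth we use $x$ as a coordinate on it.

(1) Let $z_0\in Z^\circ$ and let $p_j$ be the zeros of $\Delta\xi_{z_0}$. Choose disjoint closed discs $D_j$ around them such that $f_{z_0}(D_j)$ lies in a coordinate chart of $Y_\reg$. Consider the Banach space of continuous maps $D_j\to\C^n$ which are holomorphic in the interior. The map $f\mapsto\pi f$ is holomorphic near $f_{z_0}$ in this space, and its derivative is multiplication by the Jacobian matrix of $\pi$ along $f_{z_0}$. The determinant of this matrix has order $\nu_j=\frac1m\ord_{p_j}Jf_{z_0}$ at $p_j$ and has no other zero. So the derivative is injective, with closed image of codimension $\nu_j$.

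By the inverse function theorem, $f\mapsto\pi f$ identifies a neighbourhood of $f_{z_0}$ with a submanifold of codimension $\nu_j$. Hence there are $\nu_j$ holomorphic equations in $z$, satisfied by $z_0$, which ensure that $\xi_z|_{D_j}$ has a lift close to $f_{z_0}$. Outside the discs such a lift exists and is unique, because $\pi$ is \'etale there. Thus, near $z_0$, the set $Z$ contains the common zeros of $\sum\nu_j=\nu$ functions. This holds for every $z_0\in Z^\circ$, and (1) follows.

(2) At each zero $p_j$ of $\Delta\xi_z$, choose a smoothing $\phi^j(x,v)$ of the germ of $f_z$. Let $P_j(x,v)$ be the Weierstrass polynomial in $x-p_j$ of $\Delta\pi\phi^j$. The degrees of the $P_j$ add up to $d$. By Weierstrass division and the Chinese remainder theorem, there is a $\C^n$-valued polynomial $\theta(x,v)$ in $x$ of degree less than $2d$, holomorphic in $v$, with
$$\xi_z+\theta\equiv\pi\phi^j \pmod{P_j^2}\qquad\text{for all }j .$$
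Setting $v=0$ gives $\theta(x,0)=0$. By Lemma \ref{l_lift}, near $p_j$ the family $\xi_z+\theta$ lifts to a deformation of $f_z$ which maps into $Y_\reg$ for $v\ne0$. The same holds away from the $p_j$, where $\pi$ is \'etale. Hence $(u,\eta+\theta(\cdot,v))\in Z^\circ$ for small $v\neq0$.
\end{proof}

\begin{corollary}\label{c_trans}
Let $\phi\colon(\C^2,0)\to Y$ be a germ such that $\gamma=\phi(\cdot,0)$ is an arc. If all the germs of $\phi(\cdot,u)$ are smoothable for $u\ne0$, then $\gamma$ is smoothable.
\end{corollary}

\begin{proof}
Choose $\pi$ and $\Delta$ with $\Delta\pi\gamma\not\equiv0$, and use the family (a) with $\varepsilon$ small. By Proposition \ref{p_model}(2), we have $(u,0)\in Z'$ for $u\ne0$, and so $0\in Z'$. Take a holomorphic curve $z(v)$ with $z(0)=0$ and $z(v)\in Z^\circ$ for $v\ne0$. Then $f_{z(v)}$ is a smoothing of $\gamma$.
\end{proof}

\section{Bounding fourfold terminal singularities}\label{s_bound}

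In this section we bound the index of a log terminal model by the number of contracted divisors. The first step is to move arcs off the singular locus. We remove their contact with the exceptional divisors of a resolution one divisor at a time, by attaching rational curves. The minimal model program and curves in its fibres are used in a similar way, for complete curves, in \cite{Xu,CT}.

\begin{proposition}\label{p_smooth}
Let $Y$ be as in Section \ref{ss_discs}, with Kawamata log terminal singularities.

Then there is a positive integer $N$ such that $\gamma\circ h$ is smoothable for every arc $\gamma$ and every non-constant germ $h\colon(\C,0)\to(\C,0)$ of order divisible by $N$.
\end{proposition}

\begin{proof}
Let $\mu\colon W\to Y$ be a resolution obtained by blowing up an ideal cosupported on $\Sing Y$, such that $\mu^{-1}(\Sing Y)$ is a simple normal crossing divisor $E=E_1+\dots+E_l$. For an arc $\gamma$, let $c_j(\gamma)$ be the order of contact of its lift to $W$ with $E_j$.

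Put $A_j=1+a(E_j,Y)>0$. Over $Y$ we have $K_W+E\equiv\sum A_jE_j$. For small $\epsilon>0$ this is proportional over $Y$ to the Kawamata log terminal divisor $K_W+E-\epsilon\sum A_jE_j$. By \cite{BCHM} there is thus a terminating $(K_W+E)$-minimal model program over $Y$. By the negativity lemma it contracts all the $E_j$. We number them in the order in which they are contracted, and prove the following by descending induction on $i$.

\medskip
$(*_i)$ \emph{There is $N_i>0$ such that every arc with $c_j=0$ for $j<i$, and $N_i\mid c_j$ for $j\ge i$, is smoothable.}
\medskip

The statement $(*_{l+1})$ is trivial and $(*_1)$ implies the proposition. Assume $(*_{i+1})$, and let $N$ be a large multiple of $N_{i+1}$.

\smallskip
\emph{Step 1: rational curves in $E_i$.} Let $W'\to W''$ be the step which contracts $E_i$. Write $E'_j$, $j\ge i$, for the strict transforms on $W'$. The pair $(W',\sum E'_j)$ is $\Q$-factorial and dlt. Hence $E'_i$ is normal and
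$$\Gamma=E_i'+\Big(1-\frac1N\Big)\sum_{j>i}E'_j$$
is a purely log terminal boundary. As $N$ is large, $-(K_{W'}+\Gamma)$ is ample over $W''$.

The variety $W'$ has quotient singularities in codimension $2$ \cite[Proposition 9.3]{GKKP}. The dlt pair is log smooth at the generic points of $E'_i\cap E'_j$. The locus where $W'\dashrightarrow W$ is not an isomorphism has codimension at least $2$, so those of its components which are not contained in $E'_i$ meet $E'_i$ in codimension at least $2$ in $E'_i$. We can therefore find an open set $U\subset W'$ such that
\begin{itemize}
\item $E_i'\setminus U$ has codimension at least $2$ in $E'_i$;
\item $U$ has quotient singularities, and the dlt pair is log smooth along $E'_j\cap U$ for $j>i$;
\item $U\setminus E'_i$ is identified with an open subset of $W\setminus(E_1\cup\dots\cup E_i)$.
\end{itemize}
Let $\mathcal U$ be the smooth Deligne--Mumford stack obtained from the canonical stack of $U$ by taking $N$-th roots of the $E_j'$, $j>i$. Let $\mathcal E\subset\mathcal U$ be the preimage of $E_i'$. It is normal, because $(\mathcal U,\mathcal E)$ is purely log terminal. Write $(K_{W'}+\Gamma)|_{E_i'}=K_{E_i'}+\Theta$. After removing a further subset of codimension $2$ in $E'_i$, the stack $\mathcal E$ is smooth and is the root stack of $(E'_i\cap U,\Theta)$.

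Lemma \ref{l_orb} applies to a connected component of a general fibre of $E'_i$ over its image in $W''$. Such a fibre has trivial normal bundle in $\mathcal E$. So we obtain a free curve $\tau\colon\PP^1\to\mathcal E$ which is contracted in $W''$. Since $-E'_i$ is ample over $W''$, we have $\tau^*\OO_{\mathcal U}(\mathcal E)=\OO(-e)$ with $e>0$. The free deformations of $\tau$ pass through every point of a dense Zariski open set $E_i^\circ\subset E_i$. We may assume that $E_i^\circ$ meets no other $E_j$, and that $W$ and $\mathcal U$ coincide near it.

\smallskip
\emph{Step 2: an arc $\gamma$ through a point of $E_i^\circ$ with $c_i(\gamma)=e$ is smoothable.} Let $\Sigma$ be the blow-up of $\Spec\C[[t,u]]$ at the closed point, with exceptional curve $P$. Let $G$ be the strict transform of $\{u=0\}$. Choose $\tau\colon P\to\mathcal E$ as in Step 1, agreeing with $\gamma\colon G\to\mathcal U$ at $P\cap G$.

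The divisors $\mathcal E$ and $eP$ define maps from $\mathcal U$ and $\Sigma$ to $[\mathbb A^1/\mathbb G_m]$. The first is smooth, with relative tangent bundle $\mathcal T=T_{\mathcal U}(-\log\mathcal E)$. We lift the second through the first. On $G$ a lift is given by $\gamma$. On $P$ a lift is given by $\tau$ and an isomorphism $\tau^*\OO(\mathcal E)\simeq\OO_P(eP)$, which we scale so that the two lifts agree at $P\cap G$. For $j\ge1$, the obstruction to extending a lift from $jP+G$ to $(j+1)P+G$ lies in $H^1(P,\tau^*\mathcal T\otimes\OO(j-1))$. This group vanishes, because $\tau^*\mathcal T$ is an extension of $\tau^*T_{\mathcal E}$ by $\OO_P$.

We obtain a map to $\mathcal U$ from the completion of $\Sigma$ along $P$. Its composition with $\mathcal U\to Y$ is a point $\hat\phi\in Y(\C[[t,u]])$ with $\hat\phi(t,0)=\gamma(t)$. By Grothendieck's existence theorem, the induced map to $U$ comes from a morphism $\Sigma\to U$. Under it, $E'_i$ pulls back to $eP$, and $E'_j$ pulls back to $N$ times a Cartier divisor for $j>i$. Thus $\hat\phi$ lifts to $W$ on the punctured spectrum, and the pull-back of $E_j$ is defined there by $h_j^N$ for some $h_j\in\C[[t,u]]$, with $h_j=1$ for $j\le i$.

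It remains to make $\hat\phi$ convergent. Choose an effective divisor $H$ supported on $E$, with $-H$ sufficiently ample. Then there are ideals $\mathfrak a_0,\dots,\mathfrak a_l$ on $Y$ with $\mathfrak a_0\OO_W=\OO_W(-H)$ and $\mathfrak a_j\OO_W=\OO_W(-H-E_j)$ for $j\ge1$. Let $a_{jk}$ be generators of $\mathfrak a_j$ and put $h_0=1$. As $\C[[t,u]]$ is factorial, we can write
$$a_{jk}(\hat\phi)=g\,h_j^N\,b_{jk},$$
where, for each $j$, the $b_{jk}$ generate an ideal of finite colength.

Regard these identities, together with the equations of $Y$, as analytic equations in the unknowns $(\hat\phi-\gamma)/u$, $g$, $b_{jk}$ and $h_j$ for $j>i$. By Artin's theorem \cite{Artin}, a formal solution can be approximated to any order by a convergent one. For a close approximation the ideals $(b_{jk})_k$ still have finite colength. We get a germ $\phi$ with $\phi(t,0)=\gamma(t)$ such that, for $u\ne0$, every germ of $\phi(\cdot,u)$ has
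$$c_j=\ord\mathfrak a_j-\ord\mathfrak a_0=N\ord h_j .$$
These germs are smoothable by $(*_{i+1})$. So $\gamma$ is smoothable by Corollary \ref{c_trans}.

\smallskip
\emph{Step 3: $(*_i)$ holds with $N_i=eN$.} Let $\gamma$ be an arc as in $(*_i)$. We may assume that $c_i(\gamma)=ek>0$. Choose local coordinates $x_1,\dots,x_n$ on $W$ in which $E$ is a union of coordinate hyperplanes and $E_i=\{x_1=0\}$. Along $\gamma$ we have $x_1(t)=t^{ek}\beta(t)$ with $\beta(0)\neq0$. Take $M$ larger than all the $c_j(\gamma)$, and deform $\gamma$ by
$$x_1=\beta(t)\prod_{s=1}^k(t-su)^e,\qquad x_j=x_j(t)+\lambda_j u\,t^M\quad(j\ge2),$$
with general constants $\lambda_j$. For small $u\ne0$ this disc meets $E$ at most at $t=0,u,\dots,ku$. Its germ at $t=0$ is smoothable by $(*_{i+1})$. At $t=su$ it has contact $e$ with $E_i$, at a point which lies in $E_i^\circ$ because the $\lambda_j$ are general. This germ is smoothable by Step 2. We conclude by Corollary \ref{c_trans}.
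\end{proof}

We now use Proposition \ref{p_smooth} to smooth a node, and compare dimensions. The upper bound in the proof is the usual computation of the codimension of a contact locus (cf.\ \cite{ELM}).

\begin{proposition}\label{p_ineq}
Let $Y$ be a variety of dimension $n$ with canonical singularities and let $L$ be a $\Q$-Cartier Weil divisor on $Y$. Let $\mu\colon W\to Y$ be a projective resolution whose exceptional locus is a simple normal crossing divisor $E=\sum E_i$. Put
$$A_i=1+a(E_i,Y),\qquad\ell_i=\mult_{E_i}\mu^*L,$$
and let $\alpha\in\Q/\Z$ be the class of an integer multiple of one of the $\ell_i$.

Then there are non-negative integers $c_i,c_i'$ such that
$$\sum c_i\ell_i\equiv\alpha,\quad\sum c'_i\ell_i\equiv-\alpha\pmod\Z,\qquad\sum c_iA_i+\sum c_i'A_i\le n .$$
\end{proposition}

\begin{proof}
Say $\alpha\equiv k\ell_1$ with $k>0$. Replace $Y$ by an affine open set meeting $\mu(E_1)$, and $L$ by a linearly equivalent divisor. This does not change the $\ell_i$ modulo $\Z$. We may thus assume that $mK_Y\sim0$, and that $mL$ is the divisor of a regular function $\sigma$. Choose $\pi$ and $\Delta$ as in Section \ref{ss_discs}, so that in addition $\Delta\pi$ vanishes on $\mu(E)$ and on $L$. Since $\mu^*L-\sum\ell_iE_i$ is Cartier, any arc $\gamma$ with $\Delta\pi\gamma\not\equiv0$ satisfies
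\begin{equation}\label{e_res}
\tfrac1m\ord\sigma\gamma\equiv\sum c_i(\gamma)\ell_i\pmod\Z ,
\end{equation}
where $c_i(\gamma)$ is its order of contact with $E_i$. Fix such an arc $\gamma$ with $c_1(\gamma)=k$ and $c_i(\gamma)=0$ for $i\neq1$.

\smallskip
\emph{Step 1: a family of annuli.} Take $N\ge2$ as in Proposition \ref{p_smooth} and divisible by $m$. On the family $xy=u^N$, consider
$$h=x+\sum_{j=1}^N\binom Nj u^{N-j}y^{j-1},\qquad\text{so that}\quad yh=(y+u)^N .$$
Let $\phi=\gamma\circ h$. We take $\varepsilon$ so small that $\Delta\pi\phi$ vanishes only where $h$ does. On the two branches of $C_0$, the map $\phi_0$ is given by $\gamma(x)$ and $\gamma(y^{N-1})$. The classes \eqref{e_res} of these arcs are $\alpha$ and $(N-1)\alpha=-\alpha$.

For $u\ne0$, the function $h$ has a single zero on $C_u$, of order $N$. Hence all the germs of $\phi_u$ are smoothable. Form $V$ and $Z'$ as in Section \ref{ss_discs}, with
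$$b\ge\max\{2d,\ \nu+d\max A_i\}.$$
By Proposition \ref{p_model}(2), we have $(u,0)\in Z'$ for $u\ne0$, so $0\in Z'$. By Proposition \ref{p_model}(1), the set $Z'\cap\{u=0\}$ contains a complex submanifold $M\subset V$ with
\begin{equation}\label{e_lower}
\dim M\ge\dim V-\nu .
\end{equation}

Let $\tilde C$ be the normalization of $C_0$. It consists of two discs, with centres $o$ (for $x$) and $o'$ (for $y$). In $\tilde C\times M$, consider the union of $\{\Delta\xi_z=0\}$ and $\{o,o'\}\times M$. It is finite over $M$. After replacing $M$ by a non-empty open subset, it is a disjoint union of sections $p(z)$. The lift of the family $f_z$ to $W$ is meromorphic, and its indeterminacy locus has codimension at least $2$ and lies in these sections. Shrinking $M$ again, we get a holomorphic family $\tilde f_z\colon\tilde C\to W$, with constant order of contact $c_i(p)$ with $E_i$ along each section $p$. We claim that $c_i=c_i(o)$ and $c_i'=c_i(o')$ have the required properties.

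\smallskip
\emph{Step 2: the congruences.} Let $z\in M$. Then $f_z$ is a limit of maps into $Y_\reg$, where $\sigma$ is locally an $m$-th power. By Hurwitz's theorem, every zero of $\sigma f_z$ other than $o,o'$ has order divisible by $m$. On each of the two discs, $\sigma f_z$ has as many zeros as $\sigma\phi_0$. So the classes \eqref{e_res} of $f_z$ at $o$ and $o'$ are still $\alpha$ and $-\alpha$.

\smallskip
\emph{Step 3: the inequality.} Fix $z\in M$ and write $\tilde f=\tilde f_z$. For each of the points $p=p(z)$, let $\Lambda_p\subset\OO_{\tilde C,p}^{\,n}$ be the image of $\tilde f^*T_W(-\log E)$ under the differential of $\pi\mu$. Its colength $\lambda_p$ is the order along $\tilde f$ of the logarithmic Jacobian of $\pi\mu$. The divisor of $\mu^*\omega$, as a section of $m(K_W+E)$, is $m\sum A_iE_i$. Therefore
$$\lambda_p=\nu_p+\sum_ic_i(p)A_i,\qquad\text{where }\nu_p=\tfrac1m\ord_pJf_z\text{ and }\sum_p\nu_p=\nu .$$

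Let $\eta\in T_zM\subset V$. The derivative of $\xi_z$ in the direction $\eta$ is $\eta$ itself. If $\tilde f(p)\notin E$, then clearly $\eta\in\Lambda_p$. In general, let $t$ be the coordinate on the disc containing $p$. A local equation of $E_i$ pulls back to $(t-p(z))^{c_i(p)}$ times a unit. Hence $\partial_\eta\tilde f+(\partial_\eta p)\,\partial_t\tilde f$ is a logarithmic vector field along $\tilde f$, that is,
$$\eta+(\partial_\eta p)\,\partial_t\xi_z\in\Lambda_p .$$
The points $o$ and $o'$ do not move, so there $\eta\in\Lambda_p$. At any other $p$ with $\tilde f(p)\in E$, the germ of $\eta$ lies in $\Lambda_p+\C\,\partial_t\xi_z$. This subspace has codimension at least $\lambda_p-1\ge\nu_p$, because all $A_i\ge1$.

Let $\tilde V\supset V$ be the space of pairs of $\C^n$-valued polynomials of degree at most $b$, one in $x$ and one in $y$, with no condition on the constant terms. Then $\dim\tilde V=\dim V+n$. We have $\sum_{p,i}c_i(p)\le d$, and so $\sum_p\lambda_p\le b$. By interpolation, $\tilde V\to\bigoplus_p\OO^{\,n}_{\tilde C,p}/\Lambda_p$ is onto. Thus the conditions found above are independent on $\tilde V$, and
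$$\dim M\le\dim V+n-\nu-\sum c_iA_i-\sum c_i'A_i .$$
Comparing with \eqref{e_lower} gives the result.
\end{proof}

We can now bound the index.

\begin{theorem}\label{t_index}
Let $X$ be a smooth projective variety of any dimension $n$, let $B$ be a nef $\Q$-divisor and let $a$ be a positive integer with $aB$ Cartier. Let $f\colon X\dashrightarrow Y$ be a $(K_X+B)$-negative contraction to a $\Q$-factorial projective variety.

Then there is a positive integer $I$ with
$$w(I)\le\rho(X)-\rho(Y)$$
such that $Ia(K_Y+f_*B)$ is Cartier outside a closed subset of codimension at least $5$. In particular, it is Cartier if $n\le4$.
\end{theorem}

\begin{proof}
Put $B_Y=f_*B$ and $L=a(K_Y+B_Y)$. Let $g\colon W\to X$ and $\mu\colon W\to Y$ be a common projective resolution such that the exceptional locus of $\mu$ is a simple normal crossing divisor $\sum E_i$. Write
$$g^*(K_X+B)=\mu^*(K_Y+B_Y)+F,\qquad\mu^*B_Y=g^*B+G .$$
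Here $F\ge0$ by assumption, and $G\ge0$ by the negativity lemma, as $B$ is nef. With the notation of Proposition \ref{p_ineq},
\begin{equation}\label{e_disc}
\begin{aligned}
a(E_i,Y)&=a(E_i,X)+\mult_{E_i}F+\mult_{E_i}G,\\
\ell_i&\equiv-a\mult_{E_i}F\pmod\Z .
\end{aligned}
\end{equation}
If $E_i$ is exceptional over $X$ then $a(E_i,X)\ge1$. Otherwise $E_i$ is contracted by $f$ and $\mult_{E_i}F>0$. Hence $Y$ is terminal, and $A_i>1$ for all $i$.

Let $I$ be the least common denominator of those $\ell_i$ for which $\mu(E_i)$ has codimension at most $4$. By Lemma \ref{l_cartier}, the divisor $IL$ is Cartier away from the images of the remaining $E_i$.

Let $p^e$ be one of the prime power factors of $I$, and let $\alpha=j/p^e$ with $1\le j\le\lfloor p^e/2\rfloor$. Modulo $\Z$, the number $\alpha$ is a multiple of some $\ell_i$ such that $\mu(E_i)$ has codimension at most $4$. If $n\le4$, we apply Proposition \ref{p_ineq} to $Y$. If $n>4$, we apply it to the intersection of $n-4$ general very ample divisors on $Y$ and its preimage in $W$. This preimage meets exactly those $E_i$ whose image has codimension at most $4$, and the numbers $A_i$ and $\ell_i$ are unchanged.

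In both cases one of the sums $\sum c_iA_i$, $\sum c'_iA_i$ is at most $2$. It is not zero, because $\alpha\notin\Z$. Since all $A_i>1$, it consists of a single term with coefficient $1$. So there is an index $i$ with
$$a(E_i,Y)\le1\qquad\text{and}\qquad\ell_i\equiv\pm\alpha\pmod\Z .$$
By \eqref{e_disc} we have $\mult_{E_i}F>0$, and then $a(E_i,X)<1$. As $X$ is smooth, $E_i$ is a divisor on $X$, and it is contracted by $f$.

There are $w(I)$ choices of $\alpha$, and they are distinct modulo $\Z$ and up to sign. Hence $f$ contracts at least $w(I)$ divisors. The number of contracted divisors is $\rho(X)-\rho(Y)$.
\end{proof}

\begin{remark}
The argument does not extend to points of codimension $5$. The singularity $\frac1r(1,1,1,-1,-1)$ has index $r$, but the ages of the non-trivial group elements are $2+j/r$. Thus every divisor centred at the singular point has discrepancy greater than $1$.
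\end{remark}

\section{Effective finite generation}\label{s_fg}

\begin{proof}[Proof of Theorem \ref{t_main}]
If $K_X+B$ is not pseudo-effective, the ring is $\C$ and we take $I=1$. Otherwise $(X,B)$ has a log terminal model $f\colon X\dashrightarrow Y$ by \cite[Theorem 1.2]{BCHM}. Theorem \ref{t_index} gives $I$ with $w(I)\le\rho(X)-1$ such that $L=Ia(K_Y+f_*B)$ is Cartier. By Proposition \ref{p_gen}, the ring
$$R(X,cIa(K_X+B))=R(Y,cL)$$
is generated in degree $1$.

Every prime power $p^e$ dividing $I$ satisfies $\lfloor p^e/2\rfloor\le\rho(X)-1$. So $I$ divides $\lcm(1,\dots,2\rho(X)-1)$. The last assertion follows, since generation in degree $1$ passes to Veronese subrings.
\end{proof}

We turn to the optimality of the bound.

\begin{proof}[Proof of Theorem \ref{t_sharp}]
Write $I=r_1\cdots r_s$ as a product of powers of distinct primes. Consider
$$\PP=\PP(1,1,1,1,I-2,r_1,\dots,r_s),$$
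with coordinates $x_1,\dots,x_4,y,z_1,\dots,z_s$. The weights are pairwise coprime. So $\PP$ is smooth away from the coordinate points $P_0,P_1,\dots,P_s$ of $y,z_1,\dots,z_s$. Choose large integers $d_1,\dots,d_s$ with
$$d_j\equiv0\ (\mathrm{mod}\ I-2),\qquad d_j\equiv1\ (\mathrm{mod}\ r_j),\qquad d_j\equiv r_j\ (\mathrm{mod}\ r_i)\ \text{ for }i\ne j .$$
Let $Y\subset\PP$ be the fourfold defined by general forms $F_1,\dots,F_s$ of these degrees.

The base points of $|\OO_\PP(d_j)|$ are $P_1,\dots,P_s$. Hence $Y$ misses $P_0$ and is smooth away from $P_1,\dots,P_s$. In the chart $z_i=1$, the form $F_i$ contains the linear term $x_4$, and $F_j$ contains $z_j$ for $j\neq i$. As the coefficients are general, these variables can be eliminated near $P_i$. So $P_i\in Y$ is a singularity of type $\frac1{r_i}(1,1,1,-2)$. By adjunction $K_Y$ is ample. Moreover $Y$ is $\Q$-factorial, and $\rho(Y)=1$ by the Lefschetz theorem for quasi-smooth weighted complete intersections.

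For odd $r\ge3$, blow up $\frac1r(1,1,1,-2)$ with weights $\frac1r(1,1,1,r-2)$. The exceptional divisor has discrepancy $1/r$. Three of the four charts are smooth, and the fourth is $\frac1{r-2}(1,1,1,-2)$. So the singularity is terminal and is resolved by $(r-1)/2$ such blow-ups. We obtain a smooth fourfold $X$ of general type with
$$\rho(X)=1+\sum(r_i-1)/2=1+w(I).$$

For each $i$, the variety $X$ contains a divisor of discrepancy $1/r_i$ over $Y$. The multiplicity of $|jK_X|$ along it is at least $j/r_i$, with equality when $j$ is sufficiently divisible. If $R(X,qK_X)$ is generated in degree $d$, Lemma \ref{l_mult} shows that $r_i$ divides $jq$ for some $j\le d$. This proves the first assertion.

For the second, let $g(k)$ be the largest product of powers of distinct primes whose sum is at most $k$. Landau \cite{Landau} proved that $\log g(k)\sim\sqrt{k\log k}$. If $w(I)\le\rho-1$, then $I$ has $O(\sqrt\rho)$ distinct prime factors, so its prime power factors add up to at most $2\rho+O(\sqrt\rho)$. Theorem \ref{t_main} then gives $q(\rho)\le c\cdot g(2\rho+O(\sqrt\rho))$. Conversely, the odd part $I$ of $g(2\rho-2)$ satisfies $w(I)\le\rho-1$ and $I\ge g(2\rho-2)/(2\rho)$. By the first assertion, $q(\rho)\ge I/\lcm(1,\dots,d)$.
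\end{proof}

Cascini and Zhang expected some form of their theorem to hold for all Kawamata log terminal threefold pairs \cite[Section 4]{CZ}. In the next example $B$ is not nef, and no bound is possible in terms of $a$, $\rho(X)$ and the number of components of $B$. The pair is not log smooth.

\begin{example}
Let $r\ge5$. Let $X$ be the toric $\PP^2$-bundle over $\PP^1$ whose Cox coordinates $x_0,x_1,y_0,y_1,y_2$ have classes
$$F,\quad F,\quad H,\quad H-F,\quad H-rF .$$
Then $\rho(X)=2$, the class $H$ is nef and big, and $K_X=(r-1)F-3H$. The linear system $|rH-rF|$ has base locus $C=\{y_1=y_2=0\}$. Its base ideal is $(y_1^r,y_2)$, whose log canonical threshold is $1+1/r$. So if $S_1,S_2$ are general members and $B=\frac12(S_1+S_2)$, then $(X,B)$ is Kawamata log terminal. The divisor
$$K_X+B\sim_\Q(r-3)H-F=(r-4)H+(H-F)$$
is big.

For $j$ even, consider a monomial section of $j(K_X+B)$ in which $y_1$ and $y_2$ have exponents $k_1$ and $k_2$. Then $k_1+rk_2\ge j$, and the case $(k_1,k_2)=(0,\lceil j/r\rceil)$ occurs. Thus $|j(K_X+B)|$ has multiplicity $\lceil j/r\rceil$ along $C$. By Lemma \ref{l_mult}, if $R(X,2q(K_X+B))$ is generated in degree $d$, then $2qd\ge r$.
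\end{example}

A classical example shows that the bigness assumption is needed as well.

\begin{example}
Let $r\ge3$ be odd, and let $X$ be a Dolgachev surface, that is, a minimal elliptic surface with $h^1(\OO_X)=h^2(\OO_X)=0$ and two multiple fibres, of multiplicities $2$ and $r$. Take $B=0$. Then $\rho(X)=10$ and $K_X$ is semiample. The restriction of $K_X$ to the reduction of the second multiple fibre is torsion of order $r$. So this curve lies in the base locus of $|jK_X|$ unless $r$ divides $j$. By Lemma \ref{l_mult}, if $R(X,qK_X)$ is generated in degree $d$, then $qd\ge r$.
\end{example}

\begin{proof}[Proof of Corollary \ref{c_main}]
Apply Theorem \ref{t_main} with $B=0$ and $a=1$. Since $R(X,qK_X)$ is generated in degree $1$, the linear systems $|jqK_X|$, $j\ge1$, all have the same base locus.
\end{proof}

\end{document}
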